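\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\rp}{\mathbb{RP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\pslr}{\mathrm{PSL}_2\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title[BUBBLING $\cp$-STRUCTURES WITH ANY NUMBER OF BRANCH POINTS]{BUBBLING COMPLEX PROJECTIVE STRUCTURES\\ WITH ANY NUMBER OF BRANCH POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex projective structures, quasi-Fuchsian holonomy, bubbling, movements of branch points.}
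\subjclass[2020]{57M50, 20H10, 14H15}

\begin{abstract}
Let $S$ be a closed surface of genus $g\geq 2$. We prove that a generic branched complex projective structure on $S$ with quasi-Fuchsian holonomy and $2n$ branch points is obtained from an unbranched structure by $n$ bubblings. We also prove that any two branched complex projective structures with the same holonomy, quasi-Fuchsian or not, are related by bubblings and debubblings. This answers a question of Gallo, Kapovich and Marden.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A complex projective structure on a closed surface $S$ of genus $g\geq2$ is an atlas with values in $\cp$ whose changes of coordinates are M\"obius transformations. It has a holonomy representation $\rho:\pi_1(S)\to\pslc$, and one would like to describe all the structures with a given holonomy by means of surgeries. When $\rho$ is quasi-Fuchsian, Goldman \cite{GO} showed that they all arise by grafting the uniformizing structure along multicurves. Baba \cite{BA} showed that grafting and its inverse also suffice for generic holonomy.

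In a branched structure \cite{MA} the charts are allowed to have critical points. The basic surgery which creates them is bubbling: the surface is slit along an arc, and a copy of $\cp$, slit along the developed arc, is sewn in. Gallo, Kapovich and Marden raised the following problem \cite[Problem 12.1.2]{GKM}.

\medskip
\noindent\textbf{Question}: \emph{Are any two branched complex projective structures with the same holonomy related by graftings, bubblings and their inverses?}
\medskip

Let $\M_{k,\rho}$ be the space of structures with holonomy $\rho$ and $k$ branch points, counted with multiplicity. For quasi-Fuchsian $\rho$ and $k>0$, Calsamiglia, Deroin and Francaviglia \cite{CDF} proved that $\M_{k,\rho}$ is connected. This answers the Question in that holonomy if one may also move branch points. They indicated that a continuity argument answers the original Question for $k=2$, and expected it to extend to larger $k$. Ruffoni \cite{R1} proved that a generic structure in $\M_{2,\rho}$ is itself a bubbling of an unbranched structure, and in \cite{R2} he bounded the number of surgeries needed to join two such structures. More recently Dinh, Figiel and Teschner \cite{DFT} found bubbles in certain families in which two branch points collide.

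Our main result extends Ruffoni's theorem to all $k$. Call a structure with quasi-Fuchsian holonomy \textbf{generic} if its branch points are simple and develop to pairwise distinct orbits in the domain of discontinuity. Recall that $k$ is always even in this holonomy.

\begin{theorem}\label{t_main}
Let $\rho:\pi_1(S)\to\pslc$ be quasi-Fuchsian and let $n\geq1$. Every generic structure in $\M_{2n,\rho}$ is obtained from an unbranched structure with holonomy $\rho$ by $n$ successive bubblings along arcs which avoid the branch points. The structures obtained in this way form a connected, open and dense subset of full measure of $\M_{2n,\rho}$.
\end{theorem}

By Goldman's theorem, a generic structure therefore arises from the uniformizing one by a multigrafting followed by bubblings. Some hypothesis is necessary, since a structure with a single branch point is never a bubbling. We do not determine which non-generic structures are bubblings; for $n=1$, those with exactly one branch point over the limit set are covered by \cite{R1}. For the Question, on the other hand, no hypothesis is needed.

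\begin{theorem}\label{t_gkm}
Let $\rho:\pi_1(S)\to\pslc$ be any representation. Any two branched complex projective structures with holonomy $\rho$ are related by a finite sequence of bubblings and debubblings.
\end{theorem}

In Theorem \ref{t_gkm} a bubbling arc may end at a branch point, as the definitions in \cite{CDF,R1} allow. Otherwise a multiple branch point could never be altered.

The paper is organised as follows. Section \ref{s_bps} fixes the terminology and reduces the search for a bubble to the search for a closed pair of twin arcs. Section \ref{s_dec} recalls the decomposition of a structure into hyperbolic components, from \cite{GO,CDF}, and that of the moduli space into pieces, from \cite{R1}. The proof in \cite{R1} rests on a classification of the components for $k=2$. In Section \ref{s_half} we replace it by a variational argument which works for every $k$: we move the branch points so as to minimise the perimeter of their convex hull. Theorem \ref{t_main} is proved in Section \ref{s_main}, where, as in \cite{R1}, the last case is settled by looking at an adjacent piece. Section \ref{s_gkm} proves Theorem \ref{t_gkm}, independently of Sections \ref{s_dec}--\ref{s_main}.

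\section{Branched complex projective structures}\label{s_bps}
Throughout, $S$ is a closed, connected, oriented surface of genus $g\geq2$. A \textbf{branched complex projective structure} (BPS) is given by a representation $\rho:\pi_1(S)\to\pslc$ and a $\rho$-equivariant, orientation preserving map $dev:\widetilde S\to\cp$ which is topologically modelled on $z\mapsto z^{m+1}$ near each point. Structures are taken up to isotopy of $S$ and post-composition with $\pslc$. A point with $m\geq1$ is a branch point of order $m$, and it is simple if $m=1$. The order of a BPS is the sum of the orders of its branch points.

\subsection{Bubbling}
Let $\beta\subset S$ be an embedded arc which develops injectively onto an arc $\widehat\beta$ and has no branch point in its interior. \textbf{Bubbling} along $\beta$ consists in cutting $S$ along $\beta$ and gluing in $\cp$ cut along $\widehat\beta$. The holonomy is unchanged, and the order of each endpoint increases by one. The inverse operation is \textbf{debubbling}.

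\begin{definition}
A \textbf{closed twin pair} consists of two arcs joining the same two simple branch points, whose interiors are disjoint and free of branch points, and which develop injectively onto the same arc $\widehat\beta$ under a determination of $dev$ on their union. A \textbf{bubble} is a closed disk in $S$ which is bounded by a closed twin pair and whose interior develops homeomorphically onto $\cp\setminus\widehat\beta$.
\end{definition}

Thus a structure contains a bubble exactly when it is a bubbling along an arc which avoids the branch points.

\subsection{Movements of branch points}
Let $U\subset S$ be a closed disk which develops as a branched covering onto a closed disk $D\subset\cp$, with no branching on the boundary. A \textbf{local modification} replaces $U\to D$ by another branched covering with the same boundary values. It preserves the holonomy and the order. It is classical that these coverings form a connected space, in which the coverings with simple branch points over distinct points of $D$ are dense and connected (see \cite{HU} and the appendix of \cite{CDF}).

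Suppose that two embedded arcs leave a branch point $p$ at an angle $2\pi$ from each other, meet only at $p$, contain no other branch point, and develop injectively onto the same arc. Cut along them and glue the left side of each to the right side of the other. This lowers the order of $p$ by one and creates a simple branch point at the far end of the arcs. We call it \textbf{sliding} along the two arcs. It is a finite sequence of local modifications.

\begin{theorem}[\cite{CDF}, main theorem and appendix]\label{t_cdf}
If $\rho$ is non-elementary, $\M_{k,\rho}$ is a complex manifold of dimension $k$, in which the local modifications near the branch points of a structure fill a neighbourhood of it. Where all branch points are simple, their developed images are local coordinates. If $\rho$ is quasi-Fuchsian and $k>0$, then $\M_{k,\rho}$ is empty for odd $k$ and connected for even $k$.
\end{theorem}

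Containing a bubble is an open condition. Indeed, a small modification at a vertex of the bubble moves an endpoint of the bubbling arc, and modifications at the other branch points can be supported away from the bubble.

\subsection{Closed twin pairs}
A branched covering of a disk is described by the tuple of its monodromies along an ordered system of disjoint paths from a base point to the branch values. Changing the system changes the tuple by Hurwitz moves, which replace consecutive entries $(s,t)$ by $(t,t^{-1}st)$ or by $(sts^{-1},s)$. Permutations are composed from left to right. The next argument goes back to L\"uroth \cite{LU}.

\begin{lemma}\label{l_luroth}
Let $N\to D$ be a branched covering of a disk of degree $d$, with at least $d$ branch points, all simple and with distinct images. Then $N$ contains a closed twin pair, lying over an arc which meets the branch values only at its endpoints.
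\end{lemma}
\begin{proof}
View the transpositions of the tuple as the edges of a graph on the $d$ sheets. This graph has a cycle. Among all systems of paths choose one with a cycle of minimal length $r$. Hurwitz moves bring the entries of the cycle, unchanged, to the front of the tuple. If $r>2$, move the first entry $(a\,b)$ to the right until it meets an entry sharing a letter with it, say $(b\,c)$. One more move turns it into $(a\,c)$ and produces a shorter cycle. Hence $r=2$, and two consecutive entries are equal. Joining the corresponding paths gives the required arc.
\end{proof}

\begin{lemma}\label{l_closed}
If a BPS with faithful holonomy contains a closed twin pair, then there are arbitrarily close structures which contain a bubble.
\end{lemma}
\begin{proof}
The pair is a simple loop with trivial holonomy, so it bounds a disk $\Delta$. After a small modification, the branch points inside $\Delta$ are simple and develop to distinct points off the developed arc $\widehat\beta$. Gluing together the two arcs of $\partial\Delta$ gives a sphere with a branched covering to $\cp$, of some degree $d$. If $d=1$, then $\Delta$ is a bubble. Otherwise there are $2d-2\geq d$ branch points inside $\Delta$. Apply Lemma \ref{l_luroth} over a disk in $\cp\setminus\widehat\beta$ which contains all their images. We get a closed twin pair in the interior of $\Delta$. It bounds a disk with fewer branch points inside, which again develop off the new arc, and we conclude by induction.
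\end{proof}

\section{Geometric decomposition in Fuchsian holonomy}\label{s_dec}
A quasi-Fuchsian representation is conjugate to a Fuchsian one by a quasi-conformal homeomorphism of $\cp$. Composing developing maps with it identifies the two moduli spaces, and preserves genericity and bubbles. So in Sections \ref{s_dec}--\ref{s_main} we take $\rho$ to be \textbf{Fuchsian}: it is the holonomy of a hyperbolic structure $\sigma_\rho$ on the oriented surface $S$, developed onto the upper half-plane $\HH^+$. Let $\HH^-$ be the lower half-plane, and put $\Gamma=\rho(\pi_1(S))$ and $S^\pm=\HH^\pm/\Gamma$.

\subsection{Components and real curves}
We recall some facts from \cite[\S3--4]{CDF}. A point of a BPS is positive, negative or real according to whether it develops into $\HH^+$, $\HH^-$ or $\rp$. A BPS is \textbf{geometrically branched} if it has no real branch point. Its real points then form finitely many simple closed curves, the \textbf{real curves}. Each \textbf{component} $C$ of their complement is a complete hyperbolic surface with a cone angle $2\pi(m+1)$ at each branch point of order $m$. The induced map $C\to S^\pm$ is a branched covering, and we call the image of a branch point its \textbf{value}. We write $k_C$ for the total order of the branch points in $C$.

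The \textbf{index} $I(l)$ of a real curve $l$ is the number of points in one period of its lift $\widetilde l$ which develop to a given fixed point of $\rho(l)$. If $l$ is inessential in $S$, then $I(l)\geq1$.

\begin{definition}
The \textbf{excess} of $l$ is $e(l)=I(l)$ if $l$ is essential, and $e(l)=I(l)-1$ otherwise. For a component $C$, let $e(C)$ be the sum of the excesses of its boundary curves and let $d(C)$ be the number of inessential ones.
\end{definition}

\begin{lemma}\label{l_index}
For every component, $k_C\equiv e(C)\pmod 2$. If $C$ has non-trivial holonomy, then
\[
k_C=e(C)+2d(C)\quad\text{for $C$ positive},\qquad k_C=e(C)-2\chi(C)\quad\text{for $C$ negative}.
\]
\end{lemma}
\begin{proof}
The index formula \cite[Theorems 4.1 and 4.5]{CDF} states that
\[
\pm eu(\rho_C)=\chi(C)+k_C-\sum_{l\subset\partial C}I(l),
\]
where the sign is that of $C$ and $eu$ is the relative Euler class. It also states that $eu$ equals the Euler characteristic on incompressible subsurfaces. If $C$ has non-trivial holonomy, capping off its inessential boundary curves makes it incompressible and does not change $eu$, so $eu(\rho_C)=\chi(C)+d(C)$. Since $\sum I(l)=e(C)+d(C)$, the two formulae follow. If the holonomy is trivial, then $eu(\rho_C)=0$ and $\chi(C)=2-d(C)$, so $k_C=e(C)+2d(C)-2$.
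\end{proof}

\subsection{Geometric pieces}
Following \cite{R1}, a \textbf{geometric piece} is a connected component of the set of geometrically branched structures in $\M_{k,\rho}$. For $k=2$ the next lemma is essentially in \cite{R1}, with a different proof.

\begin{lemma}\label{l_piece}
If some structure in the closure of a geometric piece $\X$ contains a bubble, then every generic structure in $\X$ contains a bubble.
\end{lemma}
\begin{proof}
The non-generic structures form a nowhere dense complex analytic subset of $\X$. So the generic ones form a connected dense subset, and by openness one of them contains a bubble. Now let $\sigma$ be any generic structure. A homeomorphism of $S^+\sqcup S^-$ supported in small disjoint disks around the values of the branch points lifts to a homeomorphism $\phi$ of $\cp$ which commutes with $\Gamma$. Then $\phi\circ dev$ defines a structure with holonomy $\rho$ which has the same bubbles as $\sigma$. The values are local coordinates, so these structures fill a neighbourhood of $\sigma$. Hence containing a bubble is a locally constant property of generic structures.
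\end{proof}

A \textbf{deformation} of a component $C$ is the result of finitely many local modifications supported in $C$. It changes neither the real curves nor the geometric piece. We call $C$ \textbf{non-pinching} if none of its deformations contains a closed twin pair.

\begin{lemma}\label{l_disk}
Let $C$ be non-pinching, and let $N\subset C$ be a compact connected subsurface which develops as a branched covering onto a closed disk. Then $N$ is a disk.
\end{lemma}
\begin{proof}
After a deformation, the branch points in $N$ are simple and have distinct images. If the covering has degree $d$, their number is $d-\chi(N)$. By Lemma \ref{l_luroth} this is less than $d$, so $\chi(N)=1$.
\end{proof}

\section{Half-bubbles}\label{s_half}
The goal of this section is Proposition \ref{p_key}, which shows that in a non-pinching component the excess of a real curve comes from subsurfaces of the following kind.

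\begin{definition}
Let $l$ be a boundary curve of a component $C$. A \textbf{half-bubble} on $l$ is a closed disk $H\subset C\cup l$ bounded by an arc $a(H)\subset l$ and by two further arcs, its \textbf{rays}, with the following properties. The rays join a simple branch point, the \textbf{vertex}, to the endpoints of $a(H)$. They contain no other branch point and develop injectively onto the same arc $\widehat r$. The interior of $H$ develops homeomorphically onto $\HH^\pm\setminus\widehat r$.
\end{definition}

A region with these properties except that its vertex is a multiple branch point becomes a half-bubble after a short slide along its rays.

\subsection{Moving and removing half-bubbles}
A \textbf{full arc} of $l$ is an embedded closed arc whose development goes exactly once around $\rp$. For example $a(H)$ is a full arc.

\begin{lemma}\label{l_drag}
If $l$ contains a full arc, then $e(l)>0$. If $C$ contains a half-bubble on $l$, then every full arc of $l$ is $a(H)$ for some half-bubble $H$ of $C$.
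\end{lemma}
\begin{proof}
If $I(l)=0$, then $\widetilde l$ develops injectively and there is no full arc. If $I(l)\geq1$, then $dev:\widetilde l\to\rp$ is a universal covering. Let $Z$ and $T$ be the positive generators of the deck groups of $\widetilde l\to\rp$ and of $\widetilde l\to l$. Full arcs correspond to the intervals $[\zeta,Z\zeta]$ with $Z\zeta<T\zeta$. If $l$ is inessential, then $T=Z^{I(l)}$, and the first claim follows.

When $I(l)\geq2$, the inequality holds for all $\zeta$. When $I(l)=1$ and $l$ is essential, it holds exactly on the lifts of the open interval of $\rp$ on which $\rho(l)$ moves points forward, and $T$ permutes these lifts transitively. In both cases the initial points of full arcs form a connected open subset of $l$.

Let $J$ be an interval of such points, so short that $J$ and $ZJ$ are disjoint in $l$. Suppose that the rays of a half-bubble land at $\zeta\in J$ and at $Z\zeta$. Choose disjoint collars of $J$ and $ZJ$ in $C$ with the same developed image, so thin that they meet the rays only in terminal segments and their image meets $\widehat r$ only in a terminal segment. Rerouting these segments simultaneously inside the collars, we can make the rays land at any $\zeta'\in J$ and at $Z\zeta'$. The new rays bound a half-bubble. The second claim follows by connectedness.
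\end{proof}

The following consequence plays the role of \cite[Theorem 7.1]{CDF}.

\begin{corollary}\label{c_match}
If both components adjacent to a real curve contain a half-bubble on it, then the structure contains a bubble.
\end{corollary}
\begin{proof}
Choose the two half-bubbles with the same full arc. Their union is a bubble.
\end{proof}

\begin{lemma}\label{l_remove}
Let $H\subset C\cup l$ be a half-bubble, and let $C'$ be obtained by removing $H$ and gluing its rays together. Then $C'$ is a component of a geometrically branched structure with holonomy $\rho$, with $k_{C'}=k_C-1$, and its boundary curves other than $l$ are those of $C$. If a deformation of $C'$ contains a closed twin pair, or a half-bubble on one of these curves, then so does a deformation of $C$.
\end{lemma}
\begin{proof}
Prolong the rays slightly beyond $l$, keeping their developed images equal, and slide the vertex along them. This replaces $C$ by $C'$ and an unbranched disk, which proves the first claim. The glued rays form a ray $r$ in $C'$. Sliding the vertex only part of the way shows that attaching a half-bubble to $C'$ along any tail of $r$ gives a deformation of $C$. It suffices to choose a tail which avoids the supports of the given modifications and the given twin pair or half-bubble.
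\end{proof}

\subsection{The convex hull of the branch points}
In this subsection and in Lemmas \ref{l_min} and \ref{l_local}, $C$ is a component with non-trivial holonomy and non-empty boundary, whose set $P$ of branch points is not empty. Its universal cover is $\mathrm{CAT}(-1)$. Let $K\subset C$ be the projection of the closed convex hull of the preimage of $P$.

The usual description of the convex core of a surface without cusps applies (compare \cite[\S3]{CDF}, and see \cite[Part II]{BH} for convexity in $\mathrm{CAT}(-1)$ spaces). The set $K$ is compact, and it may have empty interior. Its complement is a disjoint union of unbranched annuli $E_l$, one for each $l\subset\partial C$. Each $E_l$ is foliated by the geodesic rays normal to $K$, whose endpoints parametrise $l$. The inner boundary of $E_l$ is a closed broken geodesic $\gamma_l$ which bends only at points of $P$.

We call each passage of $\gamma_l$ through a point of $P$ a \textbf{corner}. Its angle $\theta$, measured in $E_l$, is at least $\pi$, and its \textbf{turning} is $\theta-\pi$. Let $\kappa(l)$, $\kappa(p)$ and $\kappa(C)$ be the total turning of the corners of $\gamma_l$, of the corners at $p\in P$, and of all corners. The Gauss--Bonnet formula, applied to small neighbourhoods of $K$, gives
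\begin{equation}\label{e_gb}
\kappa(C)=2\pi k_C+2\pi\chi(C)+\operatorname{area}(K).
\end{equation}

The \textbf{perimeter} $\per(C)$ is the sum of the lengths of the curves $\gamma_l$. The length of $\gamma_l$ is the infimum of the lengths of the curves in $C\setminus P$ which are homotopic to $l$ in the complement of $P$. Indeed, $\gamma_l$ lifts to a geodesic in the completion of the universal cover of $C\setminus P$, which is again $\mathrm{CAT}(-1)$.

\begin{lemma}\label{l_turn}
Let $C$ be positive. Suppose that $I(l)\geq1$ and that all corners of $\gamma_l$ have angle less than $2\pi$. Then $\kappa(l)>\pi I(l)$. If $l$ is inessential, then $\kappa(l)>\pi(I(l)+1)$.
\end{lemma}
\begin{proof}
There is at least one corner, since otherwise $\gamma_l$ develops onto the axis of $\rho(l)$ and $I(l)=0$. So $\gamma_l$ develops to a polygonal line in $\HH^+$ with vertices $v_i$, where $v_{i+n}=\rho(l)v_i$, which turns left by $\beta_i\in[0,\pi)$ at $v_i$. Normalise so that $\rho(l)$ fixes $\infty$. Put $\kappa=\beta_1+\dots+\beta_n$, and let $A$ be the sum over one period of the signed areas of the triangles $(v_i,v_{i+1},\infty)$.

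Along an edge, the Euclidean direction of the line rotates by minus the signed area of the corresponding triangle. So over one period it rotates by $\kappa-A$. The index counts the outward normals which point to $\infty$. All these passages through the vertical direction are positive, because the endpoint of the normal moves monotonically. Hence $\kappa-A=2\pi I(l)$. It remains to show that $\kappa+A>0$, and that $\kappa+A>2\pi$ when the polygon is closed.

If $n\geq2$ and some $\beta_i<\pi$, erase the orbit of $v_i$. The turns at $v_{i-1}$ and $v_{i+1}$ increase by the angles of the triangle $(v_{i-1},v_i,v_{i+1})$ at those vertices, and we allow them to exceed $\pi$. Consecutive vertices remain distinct, and both $\kappa$ and $A$ decrease by the area of this triangle. So $\kappa-A$ is unchanged and $\kappa+A$ does not increase. Repeat as long as possible. At the end all $\beta_i\geq\pi$; when $n=1$ this holds because $\beta_1=2\pi I(l)+A>\pi$. Then $\kappa\geq\pi n$ and $|A|<\pi n$, so $\kappa+A>0$.

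A closed polygon always keeps $n\geq2$, because for $n=2$ both turns are odd multiples of $\pi$. Its signed area $A$ is a sum of signed areas of $n-2$ triangles, so $|A|\leq\pi(n-2)$. Thus $\kappa+A\geq2\pi$ at the end. The inequality was strict at the start, since we can first erase a vertex with $0<\beta_i<\pi$.
\end{proof}

\subsection{Minimising the perimeter}

\begin{lemma}\label{l_min}
If $C$ is non-pinching, then the perimeter attains a minimum among the deformations of $C$.
\end{lemma}
\begin{proof}
Let $C_j$ be a minimising sequence. Passing to a subsequence, we find a finite set $F\subset S^\pm$ and numbers $\varepsilon_j\to0$ such that the values of the branch points of $C_j$ lie in the open disks of radius $\varepsilon_j$ centred on $F$. Consider the connected components of the preimages in $C_j$ of the corresponding closed disks, and keep those which contain branch points. They are finite branched coverings, so they are disks by Lemma \ref{l_disk}. Replace each of them by the covering which is branched only over the centre, and call the result $C'_j$.

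Every point of a modified disk is within $2\varepsilon_j$ of a branch point of $C_j$. So the curves at distance $3\varepsilon_j$ from the hull of $C_j$, and the annuli beyond them, are untouched. It follows that
\[
\per(C'_j)\leq\per(C_j)\cosh3\varepsilon_j+\kappa(C_j)\sinh3\varepsilon_j .
\]
Since $\kappa(C_j)\leq4\pi k_C$, the sequence $C'_j$ is also minimising. But $\per(C'_j)$ is a sum of lengths of closed geodesics of $S^\pm$ and of geodesic arcs with endpoints in $F$. Such sums form a closed discrete subset of $\mathbb R$, so the infimum is attained.
\end{proof}

\begin{lemma}\label{l_local}
Suppose that $C$ has minimal perimeter among its deformations, and that none of them contains a half-bubble. Then every corner has angle less than $2\pi$, and $\kappa(p)\leq\pi m$ at each branch point $p$ of order $m$.
\end{lemma}
\begin{proof}
At a corner of angle at least $3\pi$ there are two normal rays at an angle $2\pi$ from each other. After a short slide they bound a half-bubble, which is excluded.

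Suppose that a corner at $p$ has angle $2\pi+\alpha$ with $0\leq\alpha<\pi$. Take the two geodesic segments of length $\varepsilon$ which leave $p$ into this corner at an angle $\alpha/2$ from its two sides. The angle between them is $2\pi$, so we can slide along them. After the slide, the two sides of the corner enclose an angle $\alpha$, and the new branch point $q$ lies on its bisector at distance $\varepsilon$. Fix a point on each side close to $p$, and replace the part of $\gamma_l$ between these points by the broken geodesic through $q$. The new curve still cuts off an unbranched annulus, and it is shorter by $2\varepsilon\cos(\alpha/2)+O(\varepsilon^2)$. The slide takes place in the closed corner, so the lengths at the other corners are unaffected. This contradicts minimality and proves the first claim.

Let there be $c$ corners at $p$, and let $u_1,\dots,u_{2c}$ be the developed unit tangent vectors of their sides at $p$. Modify a small ball around $p$ so that it is branched only over a point displaced by a small vector $v$, and let the sides follow the branch point. Their total length changes by $-\langle\sum u_i,v\rangle+O(|v|^2)$. By minimality, $\sum u_i=0$.

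Suppose that $\kappa(p)>\pi m$. Each corner turns by less than $\pi$, so $\kappa(p)<\pi c$. The corners do not overlap, so $\kappa(p)+\pi c\leq2\pi(m+1)$. Together these force $c=m+1$. The gaps between consecutive corners then have total angle
\[
G=2\pi(m+1)-\kappa(p)-\pi c=\pi(m+1)-\kappa(p)<\pi .
\]
Now go once around $p$. The developed direction of the sides advances across each gap by the angle of the gap. Modulo $2\pi$, it falls back by $2\pi-\theta>0$ across each corner of angle $\theta$. Hence all the $u_i$ lie in an arc of directions of length at most $G<\pi$. This contradicts $\sum u_i=0$.
\end{proof}

\begin{proposition}\label{p_key}
Let $C$ be a non-pinching component of a geometrically branched structure.
\begin{enumerate}
\item If $l\subset\partial C$ and $e(l)>0$, then some deformation of $C$ contains a half-bubble on $l$.
\item If $C$ is positive and $e(C)=0$, then $C$ is unbranched.
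\end{enumerate}
\end{proposition}
\begin{proof}
We first prove the following claim: if no deformation of $C$ contains a half-bubble, then $e(C)=0$, and moreover $k_C=0$ if $C$ is positive.

If $C$ has trivial holonomy, it is a finite branched covering of $\HH^\pm$. Lemma \ref{l_disk}, applied over a large disk, shows that $C$ is a disk. It can be deformed to the covering $z\mapsto z^{k_C+1}$, which contains a half-bubble after a short slide unless $k_C=0$. So $k_C=e(C)=0$.

Now let the holonomy be non-trivial, so that $\chi(C)\leq0$. If $C$ has no boundary or no branch point, the claim follows from Lemma \ref{l_index}. Otherwise we may assume by Lemma \ref{l_min} that the perimeter is minimal. Lemma \ref{l_local} then gives
\begin{equation}\label{e_bound}
\kappa(C)\leq\pi k_C .
\end{equation}
If $C$ is negative, \eqref{e_gb} and \eqref{e_bound} give $k_C+2\chi(C)\leq0$. By Lemma \ref{l_index} this says $e(C)=0$. If $C$ is positive, then $e(C)+2d(C)=k_C>0$, so some boundary curve has positive index. Summing Lemma \ref{l_turn} over all such curves gives
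\[
\kappa(C)>\pi\bigl(e(C)+2d(C)\bigr)=\pi k_C,
\]
which contradicts \eqref{e_bound}. The claim is proved.

Statement (2) follows, because a half-bubble forces positive excess by Lemma \ref{l_drag}. We prove (1) by induction on $k_C$. By the claim, some deformation of $C$ contains a half-bubble. If it is not on $l$, remove it. By Lemma \ref{l_remove} the result is a non-pinching component with fewer branch points, which still has $l$ in its boundary. The inductive hypothesis and Lemma \ref{l_remove} give a half-bubble on $l$ in a deformation of $C$.
\end{proof}

\section{Bubbles in every piece}\label{s_main}

\begin{theorem}\label{t_piece}
Let $\rho$ be Fuchsian and $k>0$. The closure of every geometric piece $\X\subset\M_{k,\rho}$ contains a structure with a bubble.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{l_closed}, all components of structures in $\X$ are non-pinching. By Proposition \ref{p_key}(1) and Corollary \ref{c_match}, all their real curves have excess zero. By Proposition \ref{p_key}(2), all their positive components are unbranched. So all the branch points are negative.

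Call $\omega\in\partial\X$ a \emph{wall structure} if it has exactly one real branch point $x$, and $x$ is simple. Wall structures exist. Indeed, $\M_{k,\rho}$ is connected by Theorem \ref{t_cdf}, and it contains bubblings of $\sigma_\rho$, whose branch points are positive. We can join $\X$ to one of these by a path which avoids the structures with a multiple branch point or with two real ones, since those form a closed set of real codimension two. The first point of the path outside $\X$ is a wall structure.

In a wall structure the real points form a cross at $x$, with two positive and two negative sectors. Moving the developed image of $x$ slightly into $\HH^\pm$ gives structures $\omega_\pm$, and $\omega_-\in\X$. In $\omega_-$ the two negative sectors are joined, and the positive components are isomorphic to those of $\omega$. In $\omega_+$ the two positive sectors are joined, and the negative components are isomorphic to those of $\omega$. We regard the boundary of a component of $\omega$ through these isomorphisms, so that $x$ gives a separate boundary point for each sector.

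In particular the positive components of $\omega$ are unbranched. A deformation of a negative component of $\omega$ can also be performed on $\omega_-$, provided $x$ has been moved little enough. So it yields another wall structure, and the negative components of $\omega$ are non-pinching.

The positive component of $\omega_+$ which contains $x$ has no other branch point. By Lemma \ref{l_index} its excess is odd, so some real curve of $\omega_+$ has positive excess. Apply Proposition \ref{p_key}(1) on the negative side of this curve. After a deformation, a negative component of $\omega$ contains a half-bubble $H$, with vertex $y$ say. By Lemma \ref{l_drag} we may assume that its rays do not land at $x$. There are three cases.

\emph{Case 1: $H$ contains neither negative sector at $x$.} Then $a(H)$ is a full arc in a real curve of $\omega_-$. By Lemma \ref{l_drag} that curve has positive excess, a contradiction.

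\emph{Case 2: $H$ contains exactly one negative sector at $x$.} Then $x$ divides $a(H)$ into two arcs $a_1$ and $a_2$. They develop onto the two arcs of $\rp$ between the same pair of points. They reach $x$ along different positive sectors, so they are disjoint closed arcs in the boundary of the positive components. These components are unbranched, hence are quotients of $\HH^+$. Therefore the geodesics joining the endpoints of $a_1$ and of $a_2$ cut off two disjoint embedded half-planes. These develop onto the two sides of a single geodesic of $\HH^+$. Their union with $H$ is a bubble in $\omega$ with vertices $x$ and $y$, a contradiction.

\emph{Case 3: $H$ contains both negative sectors at $x$.} Move $x$ slightly to the negative side, away from the rays of $H$. Then slide $y$ along the rays until it becomes real. The result is a wall structure $\omega'$ whose real branch point is $y$. The interior of $H$, with its rays glued together and with the modification at $x$, is now an entire negative component of $\omega'$. It contains exactly one of the two negative sectors at $y$. So these sectors lie in different components, and no half-bubble in a deformation of these components contains both. Repeating the argument with $\omega'$ in place of $\omega$, we end in Case 1 or Case 2.
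\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
By Theorem \ref{t_piece} and Lemma \ref{l_piece}, every generic structure in $\M_{2n,\rho}$ contains a bubble. Removing it does not change the values of the other branch points, so the result is a generic structure in $\M_{2n-2,\rho}$. The first statement follows by induction.

Let $\mathcal B_n\subset\M_{2n,\rho}$ be the set of structures obtained by $n$ bubblings as in the statement. It is open, because local modifications of such a structure come from moving the endpoints of the arcs. It is dense and of full measure because the generic structures are, the limit set of a quasi-Fuchsian group having zero area.

Finally, $\mathcal B_1$ is connected by \cite[Theorem 1.1]{R1}. For $n>1$, any element of $\mathcal B_n$ can be joined within $\mathcal B_n$ to a bubbling along a very short arc, by shrinking the last arc. A very short arc can be moved anywhere in the complement of the branch points, and it can be carried along any path in $\mathcal B_{n-1}$. So $\mathcal B_n$ is connected by induction.
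\end{proof}

\section{Connecting structures with arbitrary holonomy}\label{s_gkm}
From now on $\rho:\pi_1(S)\to\pslc$ is any representation. Write $\sigma\sim\sigma'$ if the two structures are related by bubblings and debubblings. We show that local modifications preserve this relation, and that they connect all structures of the same large order.

\subsection{Moving branch points with bubbles}

\begin{lemma}\label{l_move}
If $\sigma'$ is a local modification of $\sigma$, then $\sigma\sim\sigma'$.
\end{lemma}
\begin{proof}
First let $U\to D$ be a covering of a disk by a disk, of degree $n\geq2$, which is branched only over a point $a$, with monodromy $\pi=(1\,2\,\dots\,n)$. Choose two other points $b,c$ inside $D$, and bubble along an arc from $b$ to $c$ in the sheet $1$. Over $D$ the bubble is a new sheet, which we label $0$. Put $\pi'=(0\,2\,\dots\,n)$. Three Hurwitz moves give
\begin{align*}
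\bigl(\pi_a,\,(0\,1)_b,\,(0\,1)_c\bigr)&\longrightarrow\bigl((0\,1)_b,\,\pi'_a,\,(0\,1)_c\bigr)\\
&\longrightarrow\bigl(\pi'_a,\,(1\,2)_b,\,(0\,1)_c\bigr)\longrightarrow\bigl(\pi'_a,\,(0\,2)_c,\,(1\,2)_b\bigr),
\end{align*}
where the subscripts record the branch values. All four tuples describe the same structure. Now $\pi'=\pi''\cdot(0\,2)$, where $\pi''=(2\,\dots\,n)$. So the last tuple is the bubbling of $(\pi''_a,(1\,2)_b)$ along an arc from $a$ to $c$ in the sheet $2$.

Thus one bubbling and one debubbling lower the order of the branch point by one and create a simple branch point over an arbitrary point $b$. For $n=2$ they move a simple branch point from $a$ to $b$. The markings agree, since everything takes place in a disk with fixed boundary.

Now let $U\to D$ be the covering on which $\sigma$ and $\sigma'$ differ. By the above, we may assume that in both structures it has simple branch points with distinct images. Two such coverings are joined by a path of coverings of the same kind. Hence they differ by finitely many moves of a single simple branch point inside a small disk.
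\end{proof}

\subsection{Structures of large order}
The vanishing argument below is the standard one behind the irreducibility of spaces of subbundles of very negative degree on a fixed curve; compare \cite{PR}. What we need is a bound which does not depend on the complex structure.

\begin{proposition}\label{p_large}
All structures with holonomy $\rho$ have orders of the same parity. Any two of them which have the same order $k>8g-6$ are related by finitely many local modifications.
\end{proposition}
\begin{proof}
Since $H^3(S,\mathbb Z)=0$, the flat $\cp$-bundle defined by $\rho$ is $\mathbb P(V)$ for a smooth complex vector bundle $V$ of rank two. Choose a connection $\nabla$ on $V$ which induces the flat connection on $\mathbb P(V)$. For each complex structure $J$ on $S$, the operator $\nabla^{0,1}$ makes $V$ a holomorphic bundle $V_J$. Holomorphic line subbundles $L\subset V_J$ correspond to $\rho$-equivariant $J$-holomorphic maps $f:\widetilde S\to\cp$.

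For a line bundle $L$ put $\delta(L)=\deg V-2\deg L$. For a subbundle this is the degree of $\operatorname{Hom}(L,V/L)$, which is the bundle on $S$ induced by $f^*T\cp$. If $f$ is constant, this bundle is flat and $\delta(L)=0$. Otherwise $f$ is a developing map, and counting the zeros of $df$ shows that its order is $2g-2+\delta(L)$. This proves the claim about parity. Passing to saturations, it also shows that for every $J$ and every holomorphic line bundle $M$,
\begin{equation}\label{e_sub}
\operatorname{Hom}(M,V_J)\neq0\quad\Longrightarrow\quad\delta(M)\geq2-2g .
\end{equation}

Let $k>8g-6$, and let $L$ be any $J$-holomorphic line bundle with $\delta(L)=k-2g+2$. Let $q\in S$, and let $\Omega_J$ be the canonical bundle. By Serre duality, $H^1(L^{-1}\otimes V_J(-q))$ is dual to $\operatorname{Hom}(M,V_J)$, where
\[
M=\Omega_J^{-1}\otimes L^{-1}(-q)\otimes\det V_J,\qquad \delta(M)=6g-4-k<2-2g .
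\]
So this group vanishes by \eqref{e_sub}. Hence $H^1(L^{-1}\otimes V_J)=0$, and the sections of $L^{-1}\otimes V_J$ which vanish at $q$ form a subspace of codimension two. As $q$ varies, the sections with a zero form a proper closed subvariety. The nowhere vanishing sections therefore form a non-empty connected open set.

Two structures of order $k$ are given by data $(J_i,L_i,s_i)$ for $i=0,1$, where $s_i:L_i\to V_{J_i}$ is nowhere zero. The bundles $L_i$ have the same degree, so we can join $(J_0,L_0)$ to $(J_1,L_1)$ by a smooth path $(J_t,L_t)$. The spaces $H^0(L_t^{-1}\otimes V_{J_t})$ are the kernels of a continuous family of surjective elliptic operators, so they form a vector bundle over $[0,1]$. The nowhere vanishing sections form an open subset of it with non-empty connected fibres, and such a subset is connected. We obtain a path of equivariant holomorphic maps $f_t$ between the two developing maps, continuous in the $C^\infty$ topology. None of them is constant, because $\delta(L_t)\neq0$.

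Fix a parameter $t_0$. Choose disjoint closed disks $U_i$ around the branch points of $f_{t_0}$, each of which covers a closed disk $D_i\subset\cp$. Away from the branch points $f_{t_0}$ is a local diffeomorphism. So for $t$ near $t_0$ the implicit function theorem gives a diffeomorphism $h$ of $S$, close to the identity, such that $f_t\circ\widetilde h=f_{t_0}$ outside the lifts of the $U_i$. On $U_i$ the map $f_t\circ\widetilde h$ is a branched map with the same boundary values as $f_{t_0}$, and it omits a point outside $D_i$. It is therefore a branched covering of $D_i$. Thus the structures at $t$ and $t_0$ differ by local modifications, and we conclude by compactness of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_gkm}]
The orders of the two structures have the same parity. Bubbling along short arcs, we make them equal and greater than $8g-6$. The theorem now follows from Proposition \ref{p_large} and Lemma \ref{l_move}.
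\end{proof}

In quasi-Fuchsian holonomy Theorem \ref{t_main} also bounds the number of steps. The following extends the bound of \cite{R2}, which concerns generic structures of order at most two, to all structures.

\begin{corollary}
Let $\rho$ be quasi-Fuchsian. Every structure in $\M_{2n,\rho}$ is joined to the uniformizing structure by at most $5n+2$ bubblings and debubblings.
\end{corollary}
\begin{proof}
Apply the first step of the proof of Lemma \ref{l_move} $2n$ times, choosing the points $b$ in distinct orbits in the domain of discontinuity. This makes the structure generic in $4n$ operations. By Theorem \ref{t_main}, $n$ debubblings make it unbranched. Finally, by \cite{R2}, one bubbling and one debubbling join any unbranched structure with holonomy $\rho$ to the uniformizing one.
\end{proof}

\end{document}
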